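\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y_T}
\newcommand{\D}{\mathcal D}
\newcommand{\vep}{\varepsilon}

\title[Well-posedness for time-dependent Monge solutions]{A short proof of well-posedness for time-dependent Monge solutions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wiranata proved that the initial value problem for a Hamilton-Jacobi equation of eikonal or superlinear type in a complete length space has a unique bounded Lipschitz Monge solution. We give one short proof for both types, based on Ekeland's principle, Fenchel's inequality and a translation of curves in time. It needs neither their uniform continuity hypothesis on the Lagrangian nor a Lipschitz hypothesis in the comparison principle. We also recover the equivalence with metric viscosity solutions without quoting the uniqueness theory of the latter.
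\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Throughout this paper, $(\X,d)$ is a complete length space, $T>0$ and $\Y=\X\times(0,T)$. We consider the equation
\begin{equation}\label{HJ}
\partial_t u+H(x,t,|\nabla u|)=0\quad\text{in }\Y
\end{equation}
with a bounded Lipschitz initial value $u_0$, attained in the sense that
\begin{equation}\label{IC}
\lim_{t\to0+}\ \sup_{\X}|u(\cdot,t)-u_0|=0.
\end{equation}

Since $\X$ has no linear structure, the term $|\nabla u|$ needs an interpretation. The curve-based solutions of Giga, Hamamuki and Nakayasu \cite{GHN,Na} are defined by restricting $u$ to curves. The slope-based solutions of Ambrosio and Feng \cite{AF} and of Gangbo and \'Swi\k{e}ch \cite{GS} use test functions built from the distance. Monge solutions are defined by a pointwise condition on difference quotients of $u$. They go back to Newcomb and Su \cite{NS}, and were extended to stationary equations in length spaces by Liu, Shanmugalingam and Zhou \cite{LSZ,LSZ2}.

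Liu and Wiranata \cite{LW} introduced Monge solutions of \eqref{HJ}. Their main result is the well-posedness of \eqref{HJ}--\eqref{IC}, which they prove separately for eikonal-type and for superlinear Hamiltonians. Subsequent work treats stability and Perron's method for stationary equations \cite{LW2}, and the local equivalence of the three notions in geodesic spaces \cite{Wi}. Our aim is to simplify the proof of well-posedness.

\subsection{Time-dependent Monge solutions}
We write $z=(x,t)$ and define the Lagrangian by
\begin{equation}\label{Leg}
L(z,q)=\sup_{p\ge0}\{pq-H(z,p)\},\qquad q\ge0.
\end{equation}
Let $I$ be the set of speeds $q$ for which $L$ is finite. In the eikonal case $H=p-f(z)$, we have $I=[0,1]$ and $L(z,q)=f(z)$ for $q\in I$. In the superlinear case, $I=[0,\infty)$. For $u:\Y\to\R$, set
\begin{equation}\label{D}
\D u(z)=\limsup_{\substack{y\to x,\ h\to0+\\ q:=d(x,y)/h\,\in I}}
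\left\{\frac{u(x,t)-u(y,t-h)}{h}-L(z,q)\right\},
\end{equation}
where $y=x$ is allowed. A \emph{Monge solution} of \eqref{HJ} is a locally Lipschitz function $u$ such that $v=u+kt$ is nondecreasing in $t$ for all large $k$, and
\[
\D u=0\quad\text{in }\Y.
\]
This restates \cite[Definitions 3.1 and 4.1]{LW}. In the eikonal and the superlinear case, those definitions ask respectively that
\begin{gather*}
\limsup_{h\to0+}\sup_{d(x,y)\le h}\frac{v(x,t)-v(y,t-h)}{h}=f(z)+k,\\
\limsup_{y\to x,\ h\to0+}\left\{\frac{v(x,t)-v(y,t-h)}{h}-L\Big(z,\frac{d(x,y)}h\Big)\right\}=k,
\end{gather*}
and $k$ cancels from both identities. That one formula covers both cases is also observed in \cite[Section 2.2]{Wi}.

\subsection{Main results}
The first result is \cite[Theorem 1.1]{LW}.

\begin{thm}[Well-posedness in the eikonal case]\label{thm:E}
Let $H(z,p)=p-f(z)$, where $f\in C(\Y)$ is bounded, and is Lipschitz in one of the variables $x,t$ uniformly in the other. For every bounded Lipschitz $u_0$, the problem \eqref{HJ}--\eqref{IC} has exactly one bounded Monge solution. This solution is Lipschitz in $\X\times[0,T)$.
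\end{thm}

In the superlinear case, $H$ and $L$ are continuous in $\Y\times[0,\infty)$ and satisfy the following hypotheses, which we label as in \cite{LW}.
\begin{itemize}
\item[(H1)] $H(z,\cdot)$ is convex and nondecreasing, and $H(z,p)/p\to\infty$ as $p\to\infty$, uniformly in $z$.
\item[(H2)] $L(z,q)\ge m(q)$ for a continuous convex $m$ with $m(q)/q\to\infty$ as $q\to\infty$.
\item[(H3)] $L(\cdot,0)$ is bounded above.
\item[(H5)] $L(x,t,q)$ is Lipschitz in $t$, uniformly in $x$ and $q$.
\end{itemize}

\begin{thm}[Well-posedness in the superlinear case]\label{thm:S}
Under these hypotheses, for every bounded Lipschitz $u_0$, the problem \eqref{HJ}--\eqref{IC} has exactly one bounded Monge solution. This solution is Lipschitz in $\X\times[0,T)$.
\end{thm}

This contains \cite[Theorem 1.2]{LW}, which has a further hypothesis (H4). That hypothesis requires $L$ to be locally uniformly continuous and to satisfy
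\[
|L(x,t,q)-L(y,s,q)|\le\omega_L\big(d(x,y)+|t-s|\big)(1+|m(q)|)
\]
for a modulus $\omega_L$. For instance, $H=(2+\sin(x^2))p^2$ on $\X=\R$ violates (H4) and is covered by Theorem \ref{thm:S}.

As in \cite{LW}, uniqueness comes from Ekeland's principle, and the solution is the value function of a control problem. The proof is shorter because the two cases are treated together, and because of the following three changes.

\emph{Comparison.} Ekeland's principle creates an error $\vep(1+q)$ in \eqref{D}. In \cite[Theorem 4.3]{LW}, the speed $q$ is bounded by means of a global Lipschitz constant of the supersolution. We multiply the subsolution by $1-\vep$. This gains $\vep L(z,q)$, which absorbs the error at every speed. The scaling device is classical, see Ishii \cite{Is}, and is combined with Ekeland's principle for stationary equations in \cite{LSZ,LSZ2}.

\emph{Regularity.} We delete the initial piece of a curve and translate the rest in time. By Fenchel's inequality, the action of the deleted piece pays for the change in $u_0$, whatever its speed. This version of the familiar time-translation argument replaces the separate estimates in \cite[Propositions 3.5, 4.6 and 4.7]{LW}.

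\emph{The supersolution property.} In \cite[Proposition 4.10]{LW}, the variable $z$ of $L$ is frozen along an almost optimal curve. The pointwise speed of this curve is not controlled, and the argument takes (H4) and two applications of Jensen's inequality. We freeze $H(\cdot,p)$ for a fixed $p$ instead, and this takes only continuity at a point. For related Euclidean results with little regularity of $L$, see \cite{DF}.

As an application, we recover \cite[Theorem 1.3]{LW}.

\begin{thm}[Equivalence of the three notions]\label{thm:eq}
Let $H=a(x)p^\alpha-f(x)$, where $\alpha>1$, the functions $a,f$ are bounded and uniformly continuous, and $\inf a>0$. Let $u_0$ be bounded and Lipschitz, and let $w\in C(\Y)$ satisfy \eqref{IC}. If $w$ solves \eqref{HJ} in the curve-based, the slope-based or the Monge sense, then it does so in all three senses.
\end{thm}

Section \ref{sec:pre} collects the preliminaries. Theorems \ref{thm:E} and \ref{thm:S} are proved in Section \ref{sec:wp}, where Ekeland's principle is the only result quoted. Section \ref{sec:visc} and Section \ref{sec:eq} serve only for Theorem \ref{thm:eq}.

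\section{Preliminaries}\label{sec:pre}

\subsection{Length spaces and Ekeland's principle}
In space-time we use the metric $\rho((x,t),(y,s))=d(x,y)+|t-s|$. Following almost shortest curves gives two facts.
\begin{itemize}
\item[(G1)] If $d(x,y)<qh$ or $y=x$, then a curve of constant speed at most $q$ goes from $y$ to $x$ in time $h$.
\item[(G2)] If $y\ne x$, there are points $y'\to y$ with $\big(d(x,y)-d(x,y')\big)/d(y,y')\to1$.
\end{itemize}

\begin{thm}[Ekeland's principle \cite{Ek}]\label{thm:Ek}
Let $\Phi$ be continuous and bounded above on a complete metric space $(Z,\rho)$. For every $z_0\in Z$ and $\vep>0$, there is $\bar z\in Z$ such that $\Phi(\bar z)\ge\Phi(z_0)$ and $\Phi\le\Phi(\bar z)+\vep\rho(\cdot,\bar z)$ in $Z$.
\end{thm}

\subsection{The Lagrangian and the action}
In both cases, $H$ is continuous, and $L$ is continuous in $\Y\times I$ and nondecreasing in $q$. Moreover, $H(\cdot,p)$ and $L(\cdot,q)$ are bounded above for each $p\ge0$ and $q\in I$. This is obvious in the eikonal case. In the superlinear case, we have
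\begin{equation}\label{dual}
H(z,p)=\max_{q\ge0}\{pq-L(z,q)\},
\end{equation}
the maximum being attained at the right derivative of $H(z,\cdot)$ at $p$. Hence (H2) bounds $H(\cdot,p)$. Given $q$, (H1) provides $P$ such that $H(z,p)\ge pq$ for all $z$ and all $p\ge P$. Hence $L(z,q)\le\max\{0,Pq+L(z,0)\}$, and (H3) bounds $L(\cdot,q)$.

Let $M_p\ge0$ be an upper bound of $H(\cdot,p)$. Then \eqref{Leg} gives Fenchel's inequality
\begin{equation}\label{F}
L(z,q)\ge pq-H(z,p)\ge pq-M_p .
\end{equation}

A Lipschitz curve $\gamma:[s,t]\to\X$, with $0\le s\le t<T$, is \emph{admissible} if it consists of finitely many pieces, each of which has a constant speed $|\gamma'|\in I$. Its action is the real number
\[
A_s^t(\gamma)=\int_s^tL\big(\gamma(r),r,|\gamma'|(r)\big)\,dr .
\]

\subsection{Curve-based and slope-based viscosity solutions}\label{sec:visc}
Let $H$ be as in Theorem \ref{thm:eq} and let $w\in C(\Y)$. As in \cite{LW}, we work with the characterization of curve-based solutions in \cite[Propositions 3.1 and 3.2]{Na}, here with the direction of curves reversed. Namely, $w$ is a \emph{curve-based solution} if the following holds at each $(x,t)\in\Y$. Every admissible $\gamma:[0,t]\to\X$ with $\gamma(t)=x$ satisfies
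\begin{equation}\label{curve}
w(x,t)\le w(\gamma(s),s)+A_s^t(\gamma)\quad\text{for all }s\in(0,t],
\end{equation}
and for each $\vep>0$, one such curve satisfies the reverse inequalities up to an error $\vep$.

The slope and the subslope of a function $\psi$ are
\[
|\nabla\psi|(z)=\limsup_{y\to x}\frac{|\psi(x,t)-\psi(y,t)|}{d(x,y)},\qquad
|\nabla^-\psi|(z)=\limsup_{y\to x}\frac{(\psi(x,t)-\psi(y,t))^+}{d(x,y)}.
\]
Let $\mathcal C$ be the class of sums $\psi=\psi_1+\psi_2$ of locally Lipschitz functions with continuous time derivatives, such that $|\nabla\psi_1|=|\nabla^-\psi_1|$ is continuous. Put $H(x,p)=H(x,0)$ for $p<0$, and let ${}^*$ denote the upper semicontinuous envelope. Following \cite{GS}, $w$ is a \emph{slope-based solution} if
\begin{align*}
\partial_t\psi+H(x,|\nabla\psi_1|-|\nabla\psi_2|^*)&\le0
\quad\text{at local maxima of $w-\psi$, for $\psi\in\mathcal C$},\\
\partial_t\psi+H(x,|\nabla\psi_1|+|\nabla\psi_2|^*)&\ge0
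\quad\text{at local minima of $w-\psi$, for $-\psi\in\mathcal C$}.
\end{align*}
If $g(r,t)$ is $C^1$, $\partial_rg\ge0$ and $\partial_rg(0,t)=0$, then by (G2) the slope and the subslope of $g(d(x,y),t)$ both equal $\partial_rg$. Such a function can therefore serve as $\psi_1$.

\section{The eikonal and superlinear cases}\label{sec:wp}

In this section we assume the hypotheses of either Theorem \ref{thm:E} or Theorem \ref{thm:S}.

\subsection{Comparison principle}

\begin{thm}[Comparison principle]\label{thm:comp}
Let $u_1,u_2\in C(\Y)$ be bounded and satisfy $\D u_1\le0\le\D u_2$. Then $t\mapsto\sup_\X(u_1-u_2)(\cdot,t)$ is nonincreasing.
\end{thm}

\begin{proof}
For $0<\vep<1$, let
\[
\Phi=(1-\vep)u_1-u_2-\vep(M_1+3)t.
\]
Take any $z=(x,t)\in\Y$. By \eqref{D}, there are points $z'=(y,t-h)$ arbitrarily close to $z$, with $h>0$ and $q=d(x,y)/h\in I$, such that
\[
\frac{u_2(z)-u_2(z')}h>L(z,q)-\vep,\qquad \frac{u_1(z)-u_1(z')}h<L(z,q)+\vep .
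\]
By \eqref{F} with $p=1$, these points satisfy
\begin{equation}\label{ascent}
\Phi(z')-\Phi(z)>\vep h\big(L(z,q)+M_1+1\big)\ge\vep h(q+1)=\vep\rho(z,z').
\end{equation}
Now fix $z_0=(x_0,t_0)\in\Y$ and $s\in(0,t_0)$, and apply Theorem \ref{thm:Ek} in $\X\times[s,t_0]$. By \eqref{ascent}, the point $\bar z$ must lie in $\X\times\{s\}$. Thus $\Phi(z_0)\le\sup_\X\Phi(\cdot,s)$, and we let $\vep\to0$.
\end{proof}

\subsection{Existence of Monge solutions}
For $(x,t)\in\X\times[0,T)$, define
\begin{equation}\label{value}
u(x,t)=\inf\big\{u_0(\gamma(0))+A_0^t(\gamma):\ \gamma\text{ admissible},\ \gamma(t)=x\big\}.
\end{equation}
Then $u(\cdot,0)=u_0$. Admissible curves can be cut and concatenated at any time $s\in[0,t]$, and the action is additive. Minimizing first over the piece on $[0,s]$, we get
\begin{equation}\label{dpp}
u(x,t)=\inf\big\{u(\gamma(s),s)+A_s^t(\gamma):\ \gamma\text{ admissible},\ \gamma(t)=x\big\}.
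\end{equation}

\begin{prop}[Lipschitz regularity]\label{prop:lip}
The function $u$ is bounded and Lipschitz in $\X\times[0,T)$.
\end{prop}

\begin{proof}
Let $N\ge0$ be an upper bound of $L(\cdot,1)$. Since $L\ge-M_0$ and constant curves are admissible, $\inf u_0-M_0T\le u\le\sup u_0+NT$. We claim that there is $K\ge0$ such that
\begin{equation}\label{two}
u(x,t)-Kh\le u(x,t+h)\le u(y,t)+Nh\quad\text{if }d(x,y)<h<T-t.
\end{equation}
The second inequality follows from \eqref{dpp} and (G1) with $q=1$.

For the first, let $\gamma:[0,t+h]\to\X$ be admissible with $\gamma(t+h)=x$, and put $\tilde\gamma(r)=\gamma(r+h)$ for $r\in[0,t]$. If $p$ is the Lipschitz constant of $u_0$, then \eqref{F} gives
\begin{equation}\label{cut}
u_0(\tilde\gamma(0))\le u_0(\gamma(0))+\int_0^hp|\gamma'|\,dr\le u_0(\gamma(0))+A_0^h(\gamma)+M_ph.
\end{equation}
We also have, with $K'$ depending only on the data,
\begin{equation}\label{shift}
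A_0^t(\tilde\gamma)\le A_h^{t+h}(\gamma)+K'h.
\end{equation}
Indeed, if $L$ is $\lambda$-Lipschitz in time, this holds with $K'=\lambda T$. In the remaining case, $L=f$ is $\lambda$-Lipschitz in space and $d(\tilde\gamma(r),\gamma(r))\le h$, so that
\[
A_0^t(\tilde\gamma)\le A_0^t(\gamma)+\lambda Th\le A_h^{t+h}(\gamma)+(2\sup|f|+\lambda T)h .
\]
Adding \eqref{cut} and \eqref{shift} and minimizing over $\gamma$ proves \eqref{two} with $K=M_p+K'$.

Let $C=K+N$. Taking $y=x$ in \eqref{two} shows that $u$ is $C$-Lipschitz in time. Letting $h$ decrease to $d(x,y)$ gives $u(x,t)-u(y,t)\le Cd(x,y)$ whenever $d(x,y)<T-t$. Subdividing an almost shortest curve extends this to all $x,y$.
\end{proof}

\begin{prop}[Monge solution property]\label{prop:monge}
The function $u$ satisfies $\D u=0$ in $\Y$.
\end{prop}

\begin{proof}
Let $C$ be a Lipschitz constant of $u$ for $\rho$, and let $R=C+M_{C+1}+1$. Fix $z=(x,t)\in\Y$. For $0<h<\min\{1,t\}$, write
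\[
Q_h(y)=\frac{u(x,t)-u(y,t-h)}h,\qquad V_h=\{z'\in\Y:\rho(z,z')\le(R+1)h\}.
\]

(Subsolution) Let $q=d(x,y)/h\in I$. If $q>R$, then
\[
Q_h(y)\le C(1+q)<(C+1)q-M_{C+1}\le L(z,q).
\]
Suppose that $q\le R$. If $d(x,y')<qh$ or $y'=x$, we insert the curve from (G1) in \eqref{dpp} and obtain $Q_h(y')\le\sup_{V_h}L(\cdot,q)$. By (G2) and the continuity of $u$, the same bound holds for $Q_h(y)$. As $h\to0$, this bound tends to $L(z,q)$ uniformly for $q$ in the compact set $I\cap[0,R]$. Hence $\D u(z)\le0$.

(Supersolution) Choose $\gamma_h:[t-h,t]\to\X$ optimal in \eqref{dpp} up to an error $h^2$. Let $y_h$ be its starting point and $q_h\in I$ its mean speed, so that $d(x,y_h)\le hq_h$. Integrating \eqref{F} along $\gamma_h$ gives
\begin{equation}\label{key}
Q_h(y_h)+h\ge pq_h-\frac1h\int_{t-h}^tH(\gamma_h(r),r,p)\,dr\quad\text{for every }p\ge0.
\end{equation}
Since $Q_h(y_h)\le C(1+q_h)$, the choice $p=C+1$ yields $q_h\le R$. Thus the graph of $\gamma_h$ lies in $V_h$, and $q_h\to q\in I$ along a sequence $h\to0$. We pass to the limit in \eqref{key} along this sequence with $p$ fixed, and then take the supremum over $p$:
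\[
\liminf Q_h(y_h)\ge\sup_{p\ge0}\{pq-H(z,p)\}=L(z,q)=\lim L(z,q_h).
\]
As $L(z,q_h)\ge L(z,d(x,y_h)/h)$, we conclude that $\D u(z)\ge0$.
\end{proof}

The choice $p=C+1$ as a way to bound speeds also appears in \cite[Lemma 2.7]{Wi}.

\begin{proof}[Proof of Theorems \ref{thm:E} and \ref{thm:S}]
By Proposition \ref{prop:lip}, $u$ is bounded and Lipschitz. In particular, \eqref{IC} holds and $u+kt$ is nondecreasing in $t$ for large $k$. By Proposition \ref{prop:monge}, $u$ is a Monge solution. If $w$ is another bounded Monge solution satisfying \eqref{IC}, then Theorem \ref{thm:comp} gives $\sup_\X|u-w|(\cdot,t)\le\sup_\X|u-w|(\cdot,s)\to0$ as $s\to0+$.
\end{proof}

\section{Equivalence with curve-based and slope-based solutions}\label{sec:eq}

We now assume the hypotheses of Theorem \ref{thm:eq}. With $\beta=\alpha/(\alpha-1)$, we have $L=c_\alpha a(x)^{1-\beta}q^\beta+f(x)$ for some $c_\alpha>0$, so Theorem \ref{thm:S} applies. It suffices to show that, in each of the three senses, the function $u$ in \eqref{value} is the only solution satisfying \eqref{IC}. We extend $w$ continuously by $w(\cdot,0)=u_0$.

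If $w$ is a Monge solution, then $w\ge u_0-kt$ for some $k$. Taking $y=x$ in \eqref{D} bounds the upper left Dini derivative of $w(x,\cdot)$ by $f(x)$, so $w\le u_0+tf$. Thus $w$ is bounded, and $w=u$ by Theorem \ref{thm:S}.

\subsection{Equivalence with curve-based viscosity solutions}
By \eqref{dpp}, $u$ satisfies \eqref{curve}. If $\gamma$ is optimal in \eqref{value} up to $\vep$, then for all $s\in(0,t]$,
\[
u(x,t)+\vep\ge u_0(\gamma(0))+A_0^s(\gamma)+A_s^t(\gamma)\ge u(\gamma(s),s)+A_s^t(\gamma).
\]
So $u$ is a curve-based solution. Conversely, any curve-based solution $w$ satisfies \eqref{dpp} for $0<s<t$. Hence $|w-u|(x,t)\le\sup_\X|w-u|(\cdot,s)$, and letting $s\to0+$ gives $w=u$.

\subsection{Equivalence with slope-based viscosity solutions}
The next proof condenses that of \cite[Proposition 5.3]{LW} into one identity.

\begin{prop}[Slope-based solution property]\label{prop:slope}
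The function $u$ is a slope-based solution.
\end{prop}

\begin{proof}
We claim that every locally Lipschitz $\psi$ with continuous $\partial_t\psi$ satisfies
\begin{equation}\label{id}
\D\psi=\partial_t\psi+H(x,|\nabla^-\psi|).
\end{equation}
Put $p=|\nabla^-\psi|(z)$. By the mean value theorem in time, the expression in braces in \eqref{D} equals
\[
\partial_t\psi(z)+o(1)+\frac{\psi(x,t)-\psi(y,t)}h-L(x,q).
\]
For any $p'>p$ and $y$ near $x$, the last two terms add up to at most $p'q-L(x,q)\le H(x,p')$. This proves ``$\le$''. For $y=x$ they equal $-L(x,0)=H(x,0)$, which proves ``$\ge$'' if $p=0$. If $p>0$, fix $q>0$, let $y\to x$ along a sequence realizing $p$, and take $h=d(x,y)/q$. The two terms then tend to $pq-L(x,q)$, and \eqref{dual} proves ``$\ge$''.

At a local maximum of $u-\psi$ with $\psi\in\mathcal C$, we have $\D\psi\le\D u=0$ and $|\nabla^-\psi|\ge|\nabla\psi_1|-|\nabla\psi_2|$. At a local minimum with $-\psi\in\mathcal C$, we have $\D\psi\ge0$ and $|\nabla^-\psi|\le|\nabla\psi_1|+|\nabla\psi_2|$. Now \eqref{id} gives both viscosity inequalities.
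\end{proof}

For uniqueness we use two standard devices. First, the time variables will range over a compact interval, so we may maximize over them first and apply Theorem \ref{thm:Ek} in the space variables only. Second, for $t_0<t_1$ and large $n$, the function
\begin{equation}\label{chi}
\chi(t)=e^{n(2t-t_0-t_1)}
\end{equation}
is as small as we wish at $t_0$ and as large as we wish at $t_1$. Once $n$ is fixed, $\chi'\ge\kappa$ in $[0,T]$ for some $\kappa>0$. Since $u$ is Lipschitz, the usual doubling of variables (see \cite{AF,GS} for metric spaces) is short.

\begin{prop}[Uniqueness of bounded slope-based solutions]\label{prop:uni}
If $w$ is a bounded slope-based solution satisfying \eqref{IC}, then $w=u$.
\end{prop}

\begin{proof}
Let $\{u_1,u_2\}=\{u,w\}$ and suppose that $u_1>u_2$ at $(x_0,t_0)$. Fix $t_1\in(t_0,T)$, and choose $\chi$ so that $\mu:=(u_1-u_2)(x_0,t_0)-\chi(t_0)>0$ and $\chi(t_1)>\sup u_1-\inf u_2$. On $\X^2\times[0,t_1]^2$, let
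\[
\Phi=u_1(x,t)-u_2(y,s)-\chi(t)-\frac{d(x,y)^2+(t-s)^2}{2\vep}.
\]
There is a point $(\bar x,\bar y,\bar t,\bar s)$ at which $\Phi\ge\mu$ and $\Phi-\vep d(x,\bar x)-\vep d(y,\bar y)$ is maximal. Then $d(\bar x,\bar y)^2+(\bar t-\bar s)^2=O(\vep)$. By \eqref{IC} and the choice of $\chi$, it follows that $\bar t,\bar s\in(0,t_1)$ for small $\vep$.

Put $p=d(\bar x,\bar y)/\vep$. Varying the space variable of the $C$-Lipschitz function $u$ as in (G2), we find $p\le C+\vep$. The two viscosity inequalities give
\[
\kappa\le\chi'(\bar t)\le H(\bar y,p+\vep)-H(\bar x,p-\vep).
\]
Since $a$ and $f$ are bounded and uniformly continuous, the right side tends to $0$ as $\vep\to0$. This is a contradiction.
\end{proof}

Theorem \ref{thm:eq} does not assume that $w$ is bounded. The following lemma therefore completes its proof.

\begin{lem}[Automatic boundedness]
Every slope-based solution $w$ satisfying \eqref{IC} is bounded.
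\end{lem}

\begin{proof}
Let $0\le s<s'<T$. For three continuous functions $\Psi$, each bounded above in $\X\times[s,s']$, we shall prove that
\begin{equation}\label{mp}
\Psi\le\sup_\X\Psi(\cdot,s)\quad\text{in }\X\times[s,s'].
\end{equation}
If \eqref{mp} fails, it fails at a time $t_0<s'$. Take \eqref{chi} with $t_1=s'$ and $n$ large. Then, for every $\vep>0$, there is a point $(\bar x,\bar t)$ with $s<\bar t<s'$ at which $\Psi-\phi$ is maximal, where $\phi=\chi(t)+\vep d(x,\bar x)$. In each case, testing the equation at this point will give a contradiction. Test functions are modified away from the point so as to be globally defined.

Put $F=\sup|f|$. For $c>0$, $R\ge0$, $y\in\X$ and $t_*\notin[s,s']$, the function
\[
B(x,t)=c\,\big((d(x,y)-R)^+\big)^\beta\,|t-t_*|^{1-\beta}
\]
satisfies $|\partial_tB|=c^{1-\alpha}\beta^{-\alpha}(\beta-1)|\nabla B|^\alpha$.

\emph{Step 1: upper bound.} Take $s=0$ and $\Psi=\arctan(w-Ft)$. Add a constant to $\phi$ so that $\phi=\Psi$ at $(\bar x,\bar t)$. Testing with $\psi_1=0$ and $\psi_2=Ft+\tan\phi$ gives $F+\partial_t\tan\phi\le f(\bar x)$, which is impossible. Thus \eqref{mp} holds, and $w\le\sup u_0+FT$.

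\emph{Step 2: growth from below.} Take $R=0$, $t_*<s$ and $\Psi=w-Ft-B$, with $c$ so large that $|\partial_tB|\le a(|\nabla B|/2)^\alpha$. Since $((p-\vep)^+)^\alpha\ge(p/2)^\alpha-\vep^\alpha$ for $p\ge0$, the subsolution inequality gives $\kappa\le\vep^\alpha\sup a$. This is false for small $\vep$, so \eqref{mp} holds. As $t_*\to s-$, its right side tends to $w(y,s)-Fs$, because $w$ is continuous and bounded above. Hence
\[
w(x,s')\le w(y,s)+FT+c\,d(x,y)^\beta(s'-s)^{1-\beta}.
\]
Fix $x_0\in\X$ and $T'<T$. Taking $x=x_0$ and $s'\in(T',T)$, we find $G>0$ such that $w\ge-G(1+d(\cdot,x_0)^\beta)$ in $\X\times[0,T']$.

\emph{Step 3: lower bound.} Now take $c$ so small that $|\partial_tB|\ge a(2|\nabla B|)^\alpha$, and $\tau>0$ so small that $c(2\tau)^{1-\beta}>G$. Let $y=x_0$, $t_*=s+2\tau$ and $s'\le\min\{s+\tau,T'\}$. By Step 2, $\Psi=-w-Ft-B$ is bounded above for every $R$. Since $\partial_tB\ge0$ and $(p+\vep)^\alpha\le(2p)^\alpha+(2\vep)^\alpha$, the supersolution inequality gives $\kappa\le(2\vep)^\alpha\sup a$, which is again false for small $\vep$. Letting $R\to\infty$ in \eqref{mp}, we obtain
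\[
w+Ft\ge\inf_\X w(\cdot,s)+Fs\quad\text{in }\X\times[s,s'].
\]
Finitely many such steps cover $[0,T']$. As $T'<T$ is arbitrary, $w\ge\inf u_0-FT$ in $\Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L.~Ambrosio and J.~Feng, \emph{On a class of first order Hamilton-Jacobi equations in metric spaces}, J. Differential Equations 256 (2014), 2194--2245.

\bibitem{DF} G.~Dal Maso and H.~Frankowska, \emph{Value functions for Bolza problems with discontinuous Lagrangians and Hamilton-Jacobi inequalities}, ESAIM Control Optim. Calc. Var. 5 (2000), 369--393.

\bibitem{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{GS} W.~Gangbo and A.~\'Swi\k{e}ch, \emph{Metric viscosity solutions of Hamilton-Jacobi equations depending on local slopes}, Calc. Var. Partial Differential Equations 54 (2015), 1183--1218.

\bibitem{GHN} Y.~Giga, N.~Hamamuki and A.~Nakayasu, \emph{Eikonal equations in metric spaces}, Trans. Amer. Math. Soc. 367 (2015), 49--66.

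\bibitem{Is} H.~Ishii, \emph{A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. 100 (1987), 247--251.

\bibitem{LSZ} Q.~Liu, N.~Shanmugalingam and X.~Zhou, \emph{Equivalence of solutions of eikonal equation in metric spaces}, J. Differential Equations 272 (2021), 979--1014.

\bibitem{LSZ2} Q.~Liu, N.~Shanmugalingam and X.~Zhou, \emph{Discontinuous eikonal equations in metric measure spaces}, arXiv:2308.06872.

\bibitem{LW} Q.~Liu and M.~B.~P.~Wiranata, \emph{Monge solutions of time-dependent Hamilton-Jacobi equations in metric spaces}, ESAIM Control Optim. Calc. Var. 32 (2026), Paper No.~2; arXiv:2502.04715.

\bibitem{LW2} Q.~Liu and M.~B.~P.~Wiranata, \emph{Stability and Perron's method for Monge solutions of eikonal equations in metric spaces}, arXiv:2608.18518.

\bibitem{Na} A.~Nakayasu, \emph{Metric viscosity solutions for Hamilton-Jacobi equations of evolution type}, Adv. Math. Sci. Appl. 24 (2014), 333--351.

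\bibitem{NS} R.~T.~Newcomb II and J.~Su, \emph{Eikonal equations with discontinuities}, Differential Integral Equations 8 (1995), 1947--1960.

\bibitem{Wi} M.~B.~P.~Wiranata, \emph{Local equivalence of solutions to time-dependent Hamilton-Jacobi equations in metric spaces}, arXiv:2612.32624.

\end{thebibliography}

\end{document}
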